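\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LP}{\mathscr{LP}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Rigidity of multiplier sequences]{Rigidity of multiplier sequences for arbitrary polynomial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a simple basis has a non-constant polynomial multiplier sequence, then all of its non-terminating multiplier sequences are polynomial up to sign. The only exceptions are the bases that eventually agree with an affine image of the monomials or of the Hermite polynomials. Apart from sequences of superexponential decay, the same rigidity holds for the eigenpolynomials of differential operators of any order, again with the exception of monomial and generalized Hermite bases.
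\end{abstract}

\maketitle

\section{Introduction}

This paper concerns linear operators on $\bR[x]$ that preserve real--rootedness and are diagonal in a prescribed basis. Constant polynomials, including zero, count as real--rooted. A basis $\PP=\{P_n\}_{n=0}^\infty$ of $\bR[x]$ is \emph{simple} if $\deg P_n=n$ for all $n\in\bN=\{0,1,2,\ldots\}$. We always take the $P_n$ to be monic. The following question goes back to Bleecker and Csordas \cite[Problem 4.2]{BC}.

\begin{problem}\label{pr1}
Given a simple basis $\PP$, determine the real sequences $\{\lambda_n\}_{n=0}^\infty$ for which the operator defined by $T(P_n)=\lambda_nP_n$ preserves real--rootedness.
\end{problem}

These are the \emph{$\PP$-multiplier sequences}, and those for the monomials are called \emph{classical}. P\'olya and Schur \cite{PS} solved Problem~\ref{pr1} for the monomials, and Piotrowski \cite{P} solved it for the Hermite polynomials. In both cases the answer is a family parametrized by entire functions, containing $\{n+1\}$, $\{2^n\}$ and much more. Br\"and\'en and Ottergren \cite{BO} solved it for the generalized Laguerre polynomials and found a very different answer: every non-trivial multiplier sequence is a polynomial in $n$. For the Legendre basis, the polynomial sequences were studied in \cite{BDFU,FHMS,CFP}. For general simple bases it is known that every multiplier sequence is classical \cite{P}, and further structural results appear in \cite{Bat,FTW}.

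We show that the behavior found in \cite{BO} is the rule. It needs neither orthogonality nor a generating function, and the bases of P\'olya--Schur and Piotrowski are the only exceptions.

A sequence is \emph{non-terminating} if it has infinitely many non-zero terms. It is \emph{polynomial up to sign} if $\{\lambda_n\}$ or $\{(-1)^n\lambda_n\}$ is a polynomial in $n$. Write $D=d/dx$. We say that $\PP$ is of \emph{Hermite type} if there are $a,b\in\bR$ such that
\begin{equation}\label{htype}
P_n=e^{aD-bD^2}x^n\quad\text{for all sufficiently large }n.
\end{equation}
For $b=0$ these are the shifted monomials, for $b>0$ they are affine images of the Hermite polynomials, and for $b<0$ they are Hermite polynomials of an imaginary argument.

\begin{theorem}\label{main}
Let $\PP$ be a simple basis which is not of Hermite type. Suppose that some $\PP$-multiplier sequence is unbounded and of at most polynomial growth. Then every non-terminating $\PP$-multiplier sequence is polynomial up to sign.
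\end{theorem}

This is an analog, for commuting preservers of real--rootedness, of the theorem of Baker \cite{Ba} and Iyer \cite{Iy} that a non-linear polynomial cannot commute with a transcendental entire function. We deduce it from two further results. In the first, the operator $L$ need not preserve real--rootedness.

\begin{theorem}\label{diff}
Let $\PP$ be a simple basis which is not of Hermite type, and suppose that the $P_n$ are eigenfunctions of a non-scalar operator
\begin{equation}\label{Lform}
L=\sum_{i=0}^d x^iA_i(D),\qquad A_d\not\equiv0,
\end{equation}
where the $A_i$ are real entire functions. Assume that all $A_i$ are polynomials, or else that $A_d(y)$ is not a constant multiple of $y^d$. Then every $\PP$-multiplier sequence with $\limsup|\lambda_n|^{1/n}>0$ is polynomial up to sign.

Suppose moreover that all $A_i$ are polynomials. Then a non-negative sequence with $\limsup\lambda_n^{1/n}>0$ is a $\PP$-multiplier sequence if and only if its operator has finite order, $T=\sum_{k=0}^NQ_k(x)D^k$, and the polynomial $\sum_{k=0}^NQ_k(x)(-y)^k$ does not vanish when $\Im x>0$ and $\Im y>0$.
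\end{theorem}

\begin{theorem}\label{mono}
Suppose that a simple basis $\PP$ has an unbounded multiplier sequence, and also a non-terminating multiplier sequence that tends to zero. Then there is $a\in\bR$ such that $P_n=(x-a)^n$ for all sufficiently large $n$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} applies to the eigenpolynomials of every degree-preserving real--rootedness preserver whose eigenvalues form a non-constant polynomial in $n$. Two infinite-dimensional families of examples are $f\mapsto D^k(Qf)$, with $Q$ real--rooted of degree $k\geq1$, and $(1+xD)\varphi(D)$, with $\varphi$ in the Laguerre--P\'olya class and $\varphi(0)=1$. Theorem~\ref{diff} covers all differential operators with polynomial coefficients, of any order. It also covers all difference operators with polynomial coefficients, since $A_d$ is then an exponential sum.
\end{remark}

\begin{remark}
The exceptions cannot be removed. For the basis $\{e^{aD-bD^2}x^n\}$, both $\{n+1\}$ and $\{2^n\}$ are multiplier sequences if $b\geq0$, while $\{2^{-n}\}$ is one if $b<0$. The growth condition in Theorem~\ref{diff} is also needed. The eigenpolynomials of $L=(xD)^2+D^2$ are the Chebyshev polynomials of argument $ix$, and they are not of Hermite type. In each degree $e^{-L}$ is the limit of $(e^{-(xD)^2/k}e^{-D^2/k})^k$, and both factors preserve real--rootedness. So $\{e^{-n^2}\}$ is a multiplier sequence for this basis.
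\end{remark}

We do not obtain a closed-form list of the admissible polynomials, like the one in \cite{BO}. We also leave open whether a basis which is not of Hermite type can have both an exponentially growing multiplier sequence and an unbounded subexponential one.

The starting point of the proof is taken from \cite{BO}: we expand the symbol of $T$ in powers of $x$ and use that consecutive coefficients interlace. In \cite{BO} the symbol is known explicitly. Here we work only with the relation $LT=TL$. If $\{\lambda_n\}$ is not a polynomial, this relation first forces $A_d$ to be a multiple of $y^d$. It then forces the formal eigenfunctions of $L$ to have too few poles in the spectral parameter, unless $\PP$ is of Hermite type. The proofs are in Section~\ref{proofs}, and Section~\ref{orth} applies the results to orthogonal bases.

\section{Proofs of Theorems \ref{main}, \ref{diff} and \ref{mono}}\label{proofs}

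Let $\bH$ be the open upper half-plane. A polynomial in $n$ variables is \emph{stable} if it has no zeros in $\bH^n$. The \emph{Laguerre--P\'olya class} $\LP_n(\bR)$ consists of the locally uniform limits of real stable polynomials in $n$ variables. A zero-free function in $\LP_1(\bR)$ has the form $ce^{ay-by^2}$ with $b\geq0$. For a linear operator $T$ on $\bR[x]$ we write $T(e^{xy})=\sum_nT(x^n)y^n/n!$. The \emph{symbol} of $T$ is $G_T(x,y)=T(e^{-xy})$.

\begin{theorem}[Borcea and Br\"and\'en, {\cite[Theorem 5]{BB}}]\label{BB}
A linear operator $T$ on $\bR[x]$ of rank at least three preserves real--rootedness if and only if $G_T(x,y)\in\LP_2(\bR)$ or $G_T(-x,y)\in\LP_2(\bR)$.
\end{theorem}

We also use the following known facts.

\begin{lemma}\label{fundament} ${ }$
\begin{enumerate}
\item (Piotrowski, \cite[Theorem 158]{P}.) A multiplier sequence for a simple basis is a classical multiplier sequence.
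\item (P\'olya and Schur, \cite{PS}.) If $\{\lambda_n\}$ is a non-zero classical multiplier sequence, then $\{\lambda_n\}$ or $\{(-1)^n\lambda_n\}$ does not change sign, $\{|\lambda_n|\}$ is a classical multiplier sequence, and
\begin{equation}\label{psrep}
\sum_{n=0}^\infty|\lambda_n|\frac{z^n}{n!}=e^{sz}f(z),\qquad f(z)=cz^m\prod_l(1+\kappa_lz),
\end{equation}
where $s\geq0$, $c>0$, $m\in\bN$, $\kappa_l>0$ and $\sum_l\kappa_l<\infty$.
\item (\cite{PS}.) A real formal series $\sum_k\gamma_ky^k/k!$ is in $\LP_1(\bR)$ if and only if all its \emph{Jensen polynomials} $\sum_k\binom nk\gamma_ky^k$ are real--rooted. In that case $\gamma_k^2\geq\gamma_{k-1}\gamma_{k+1}$ for all $k\geq 1$.
\end{enumerate}
\end{lemma}

For a non-negative, non-zero multiplier sequence we keep the notation of \eqref{psrep}, and we write
$$f(z)=\sum_ja_j\frac{z^j}{j!},\qquad M=\deg f\in\bN\cup\{\infty\},\qquad\eta_j=\frac{a_{j+1}}{a_j}.$$
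Here $a_j>0$ precisely when $m\leq j\leq M$. The function $f$ has exponential type zero, that is, $a_j^{1/j}\to0$. By Lemma~\ref{fundament}~(3) the ratios $\eta_j$ are non-increasing, so $\eta_j\to0$ if $M=\infty$. Moreover
\begin{equation}\label{newton}
\lambda_n=\sum_j\binom nj s^{n-j}a_j,\qquad s=\limsup_{n\to\infty}\lambda_n^{1/n}.
\end{equation}
From \eqref{newton} and the log-concavity of $\{\lambda_n\}$ we read off three facts.
\begin{itemize}
\item The sequence is a polynomial in $n$ if and only if $s=1$ and $M<\infty$. If $s\geq1$, this is equivalent to polynomial growth.
\item If $s\geq1$ and the sequence is not constant, then it is unbounded and strictly increasing for $n\geq m$.
\item If $s<1$, then $\lambda_n\to0$. If the sequence is also non-terminating, then it is eventually strictly decreasing.
\end{itemize}
If $\{\lambda_n\}$ is a $\PP$-multiplier sequence, then so is $\{\lambda_n^2\}$. If $\{\lambda_n^2\}$ is a non-zero polynomial, then the first fact shows that $\{|\lambda_n|\}$ is a polynomial, so $\{\lambda_n\}$ is polynomial up to sign. By squaring, we may therefore assume throughout the proofs that \emph{all multiplier sequences are non-negative}.

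\subsection{The eigenpolynomials}

Let $\ell_n$ be the functionals dual to $\PP$, so that $p=\sum_n\ell_n(p)P_n$ for all $p\in\bR[x]$. Put $\Phi_n(y)=\sum_k\ell_n(x^k)y^k/k!$. Eigenpolynomials of preservers of finite order are studied in \cite{Br} and \cite[Section 15.11]{Fi}. The next lemma, proved by the power method, holds for any order.

\begin{lemma}\label{power}
Let $\{\lambda_n\}$ be a non-negative $\PP$-multiplier sequence with at least three non-zero terms.
\begin{enumerate}
\item If $0<\lambda_n<\lambda_{n+1}$ and $\lambda_k<\lambda_n$ for all $k<n$, then $P_{n+1}+\alpha P_n$ is real--rooted for all $\alpha\in\bR$.
\item If $\lambda_k<\lambda_n$ for all $k>n$, then $\Phi_n\in\LP_1(\bR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomials $\lambda_{n+1}^{-j}T^j\big(x^{n+1}+\alpha(\lambda_{n+1}/\lambda_n)^jx^n\big)$ are real--rooted, and they tend to $P_{n+1}+\alpha P_n$ as $j\to\infty$.

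(2) By Theorem~\ref{BB} applied to $T^j$, the coefficient of $x^n$ in $\lambda_n^{-j}T^j(e^{xy})$ is a function of $y$ in $\LP_1(\bR)$. Its $k$th derivative at the origin is
$$\sum_{i=n}^k(\lambda_i/\lambda_n)^j\,\ell_i(x^k)\,[x^n]P_i,$$
which tends to $\ell_n(x^k)$ as $j\to\infty$. Now apply Lemma~\ref{fundament}~(3).
\end{proof}

\begin{lemma}\label{common}
Suppose that $\Phi_n\in\LP_1(\bR)$ and that $P_{n+2}+\alpha P_{n+1}$ is real--rooted for all $\alpha\in\bR$. Then $P_{n+1}=(x-a)^{n+1}$ and $P_{n+2}(a)=0$ for some $a\in\bR$.
\end{lemma}

\begin{proof}
The quadratic $w\mapsto\ell_n((x-w)^{n+2})$ is, up to $w\mapsto-w$, a reversed Jensen polynomial of $\Phi_n$. So it has a real zero $a$. Then, for some $\alpha$, the polynomials $(x-a)^{n+2}$ and $R=P_{n+2}+\alpha P_{n+1}$ differ only in degrees less than $n$. Hence the zeros $x_i$ of $R$ satisfy $\sum_i(x_i-a)^2=0$. They are real, so $R=(x-a)^{n+2}$. All the polynomials $R+\beta P_{n+1}$ with $\beta\in\bR$ are real--rooted. By Obreschkoff's theorem (see \cite[Section 6.3]{RS}) the zeros of $P_{n+1}$ interlace those of $R$, so they all equal $a$.
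\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Apply Lemma~\ref{power}~(1) to the unbounded sequence and Lemma~\ref{power}~(2) to the sequence tending to zero. Then Lemma~\ref{common} applies for all large $n$, giving $P_{n+1}=(x-a_n)^{n+1}$ and $P_{n+2}(a_n)=0$. Hence $a_{n+1}=a_n$ for all large $n$.
\end{proof}

\subsection{The symbol}

\emph{From here until the end of Section~\ref{reson}, $\{\lambda_n\}$ is a non-negative $\PP$-multiplier sequence with $s>0$, and $T$ is its operator.} By Theorem~\ref{BB} the function
\begin{equation}\label{gdef}
g(x,y)=e^{-sxy}\,T(e^{xy})=\sum_{j=0}^\infty B_j(y)x^j
\end{equation}
is entire. Since $T(x^n)=\lambda_nx^n+\text{lower terms}$, the series $g$ is a power series in $xy$ and $y$, and the terms involving only $xy$ add up to $f(xy)$. Hence $B_j(y)=y^jb_j(y)$, where $b_j$ is real entire and $b_j(0)=a_j/j!$.

A \emph{Pick function} is a holomorphic map $\bH\to\bH\cup\bR$. We need three standard consequences of the Nevanlinna representation, see \cite[Chapter II]{Do}. A non-constant Pick function has positive derivative on every real interval across which it is holomorphic and real. A real meromorphic Pick function with finitely many poles is rational. Finally, if a Pick function $r$ is holomorphic and real across $(-\delta,\delta)$, with $r(0)=0$ and $r'(0)=1$, then
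\begin{equation}\label{nev}
r(y)=\int\frac{y}{1-ty}\,d\sigma(t)
\end{equation}
for a probability measure $\sigma$ on $[-1/\delta,1/\delta]$.

The first step in the next proof locates the zeros of Jensen polynomials in the manner of Craven and Csordas \cite{CC}.

\begin{lemma}\label{symbol}
We have $g(x,-y)\in\LP_2(\bR)$. If $t\in\bR$ and $\partial_x^jg(t,\cdot)\not\equiv0$, then $\partial_x^{j+1}g(t,y)/\partial_x^jg(t,y)$ is a Pick function of $y$.
\end{lemma}

\begin{proof}
Let $n>m$ and $J(x,w)=T((x-w)^n)$. By \eqref{newton}, the homogeneous part of $J$ of top degree $n$ is
$$\sum_j\binom nj\lambda_jx^j(-w)^{n-j}=\sum_j\binom nja_jx^j(sx-w)^{n-j}.$$
This is positive on the convex cone $\Gamma=\{(x,w)\in\bR^2:x>0,\ w<sx\}$, which contains $(1,0)$. For each real $w$ the polynomial $J(\cdot,w)$ is real--rooted of degree $n$. So the homogenization $J^h(x,w,u)=u^nJ(x/u,w/u)$ is hyperbolic with respect to $(1,0,0)$. By G\aa rding's theorem \cite{Ga}, it is hyperbolic with respect to every vector in the component of $\{J^h\neq0\}\subset\bR^3$ that contains $(1,0,0)$. This component contains $\Gamma\times\{0\}$. Thus $J(x,w)\neq0$ whenever $(\Im x,\Im w)\in\Gamma$.

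It follows that the polynomial $g_n(x,y)=(y/n)^nJ(x,sx-n/y)$ has no zeros with $x\in\bH$ and $y\in-\bH$. Write $g=\sum_kQ_k(x)y^k$. Then $k!\,Q_k(x)$ is the value at $X=x$ of $T((X-sx)^k)$, where $T$ acts on $X$. The binomial theorem therefore gives
$$g_n(x,y)=\sum_{k=0}^n\frac{n(n-1)\cdots(n-k+1)}{n^k}\,Q_k(x)y^k.$$
Hence $g_n\to g$ locally uniformly, which proves the first claim.

Fix $y\in-\bH$ with $\partial_x^jg(t,y)\neq0$. For large $n$, the polynomial $\partial_x^jg_n(\cdot,y)$ is non-zero at $t$, and by the Gauss--Lucas theorem it has no zeros in $\bH$. Its logarithmic derivative at $t$ therefore has non-positive imaginary part. In the limit, the quotient in the lemma has non-positive imaginary part on $-\bH$ outside a discrete set. So it has no poles in $-\bH$. Since it is real on $\bR$, it is a Pick function.
\end{proof}

\begin{lemma}\label{coeffs} ${ }$
\begin{enumerate}
\item If $M<\infty$, then $B_j\equiv0$ for $j>M$. If in addition $B_M$ is a polynomial, then $g$ is a polynomial.
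\item There is $\delta\in(0,1]$ such that $b_m$ has no zeros in $|y|<\delta$ and
$$\frac{B_{j+1}(y)}{B_j(y)}=\frac{\eta_j}{j+1}\,r_j(y),\qquad m\leq j<M,$$
where each $r_j$ has the form \eqref{nev}. In particular $|r_j(y)/y-1|\leq1/2$ for $|y|\leq\delta/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For real $t$ put $h_j(y)=\partial_x^jg(t,y)=a_jy^j+O(y^{j+1})$. The Pick function $h_{M+1}/h_M$ is $O(y^2)$, so it vanishes identically. As $t$ is arbitrary, $\partial_x^{M+1}g\equiv0$.

Suppose that $B_M$ is a polynomial, and choose $t$ so that none of $h_0,\ldots,h_M$ vanishes identically. If $j<M$ and $h_{j+1}$ is a polynomial, then $-h_j/h_{j+1}$ is a Pick function with finitely many poles. So it is rational, and the entire function $h_j$ is a polynomial. Starting from $h_M=M!\,B_M$, we find that all $h_j$ are polynomials, and hence so is $g$.

(2) Choose $\delta\le 1$ so that $b_m$ has no zeros in $|y|<\delta$. Suppose that $m\leq j<M$ and that $b_j$ has no zeros in $(-\delta,\delta)$. By Lemma~\ref{symbol}, $r_j$ is a Pick function. It is holomorphic across $(-\delta,\delta)$, with $r_j(0)=0$ and $r_j'(0)=1$, so it has the form \eqref{nev}. It is strictly increasing on $(-\delta,\delta)$, so $b_{j+1}$ has no zeros there either. The claim follows by induction, and the final estimate follows from \eqref{nev}.
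\end{proof}

\subsection{The leading coefficient}

\begin{proposition}\label{leading}
Let $L$ be an operator of the form \eqref{Lform}, with $d\geq1$ and all $A_i$ entire, that commutes with $T$.
\begin{enumerate}
\item If $\{\lambda_n\}$ is a polynomial in $n$, then $B_M^d$ is a constant multiple of $A_d^M$.
\item If $\{\lambda_n\}$ is not a polynomial in $n$, then $A_d$ is a constant multiple of $y^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L(x^ke^{xw})=\partial_w^k\sum_iA_i(w)x^ie^{xw}$ and $T(x^ie^{xy})=\partial_y^i(e^{sxy}g)$. Multiply the identity $LT(e^{xy})=TL(e^{xy})$ by $e^{-sxy}$ and compare the coefficients of $x^{j+d}$. This gives the following identity of formal series in $y$:
\begin{equation}\label{star}
\sum_{i=0}^d\sum_{r\geq0}\binom krA_i^{(r)}(sy)B_k(y)=\sum_{i=0}^d\sum_{r=0}^i\binom irs^{i-r}A_i(y)B_k^{(r)}(y).
\end{equation}
In each term $k=j+(d-i)+r$, and $B_k=0$ for $k<0$.

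First let $M<\infty$. If $s=1$, take $j=M-1$. The terms with $r=0$ cancel, and what remains is $MA_d'B_M=dA_dB_M'$. This proves (1). If $s\neq1$, take $j=M$. Then $A_d(sy)=s^dA_d(y)$, so $A_d$ is a multiple of $y^d$.

Now let $M=\infty$, and let $j$ be large. By Lemma~\ref{coeffs}~(2) and the monotonicity of $\eta_j$,
$$|B_k(y)|\leq\eta_j^{k-j}\,\frac{j!}{k!}\,|B_j(y)|\qquad(k\geq j,\ |y|\leq\delta/3).$$
Cauchy's estimates give $|A_i^{(r)}(sy)|\leq Cr!$ on this disk. So the term $(i,r)$ on the left of \eqref{star} is at most
\begin{equation}\label{termbound}
C\,\eta_j^{\,d-i+r}\,j^{\,i-d}\,|B_j(y)|
\end{equation}
in modulus, with $C$ independent of $j$ and $r$. In particular the series converges uniformly, and \eqref{star} holds on the disk.

Fix $y$ with $0<|y|<\delta/3$. The functions $\log(r_l(y)/y)$ are uniformly bounded on the disk. Hence $B_k'/B_k$ and each of its derivatives is $O(k)$ at $y$, and so $B_k^{(r)}(y)/B_k(y)=O(k^r)$ for $r\leq d$. It follows that the terms on the right of \eqref{star} also obey \eqref{termbound}, with $C$ depending on $y$. Divide \eqref{star} by $B_j$. The terms other than $(i,r)=(d,0)$ and $(d,1)$ contribute $O(\eta_j^2+\eta_j/j)$, so as $j\to\infty$,
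$$A_d(sy)-s^dA_d(y)+\eta_jr_j(y)\left(A_d'(sy)-ds^{d-1}A_d(y)\frac{B_{j+1}'(y)}{(j+1)B_{j+1}(y)}\right)=o(\eta_j).$$
If $s\neq1$, we again get $A_d(sy)=s^dA_d(y)$ and are done. If $s=1$, we divide by $\eta_jr_j(y)$ and get
\begin{equation}\label{logder}
A_d'(y)=d\,A_d(y)\lim_{j\to\infty}\frac{B_j'(y)}{jB_j(y)}\qquad(0<|y|<\delta/3,\ A_d(y)\neq0).
\end{equation}

The functions $r_l(y)/y$ are zero-free on the simply connected domain $\Omega=\bC\setminus\{y\in\bR:|y|\geq\delta\}$. Define the geometric means
$$p_j(y)=y\exp\left(\frac1{j-m}\sum_{l=m}^{j-1}\log\frac{r_l(y)}y\right),\qquad y\in\Omega,$$
where the logarithms vanish at $y=0$. On $\bH$, the argument of $p_j$ is an average of the arguments of the $r_l$, so it lies in $(0,\pi)$. Thus $p_j$ has the form \eqref{nev}. By weak compactness, a subsequence converges locally uniformly on $\Omega$ to a function $p$ of the same form. Since $B_j$ is a constant multiple of $B_mp_j^{j-m}$, equation \eqref{logder} gives $A_d'/A_d=dp'/p$. Hence $A_d=cp^d$ on $\Omega$.

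By \eqref{nev} we have $|p(y)/y|\leq1/|\sin\varphi|$ for $y=Re^{i\varphi}$. So $E(y)=A_d(y)/y^d$ is an entire function with $|E(Re^{i\varphi})|\leq|c|\,|\sin\varphi|^{-d}$. The means of $\log^+|E|$ over the circles $|y|=R$ are therefore bounded. By Poisson's inequality for the subharmonic function $\log^+|E|$, the function $E$ is bounded, and hence constant.
\end{proof}

\subsection{Resonances}\label{reson}

It remains to treat differential operators with $A_d=y^d$. For this we extend the matrix of $T$ to complex indices. With respect to the pairing $\langle p,\phi\rangle=(\phi(D)p)(0)$ between polynomials in $x$ and power series in $y$, the transposes of $T$ and $L$ are
$$T^*\phi(y)=\sum_jB_j(y)\phi^{(j)}(sy),\qquad L^*\phi(y)=\sum_iA_i(y)\phi^{(i)}(y).$$
For $\nu\in\bC$ we accordingly put $T^*y^\nu=s^\nu\sum_{i\geq0}\tau_i(\nu)y^{\nu+i}$, where
\begin{equation}\label{tau}
\sum_{i\geq0}\tau_i(\nu)y^i=\sum_jb_j(y)s^{-j}\,\nu(\nu-1)\cdots(\nu-j+1).
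\end{equation}
Let $|y|\leq\delta/3$. By Lemma~\ref{coeffs}, $|b_j(y)|\leq C(3/2)^ja_j/j!$ for $j\geq m$. Since $a_j^{1/j}\to0$, for every $\varepsilon\in(0,1)$ the right side of \eqref{tau} is dominated by
$$C_\varepsilon\sum_j\binom{|\nu|+j-1}j\varepsilon^j=C_\varepsilon(1-\varepsilon)^{-|\nu|}.$$
So each $\tau_i$ is an entire function of exponential type zero. We write $\tau=\tau_0$ and $\lambda(\nu)=s^\nu\tau(\nu)$. By \eqref{newton}, $\lambda(n)=\lambda_n$ for all $n\in\bN$.

The proof of the next lemma is a complex version of the barrier method of \cite{MSS}, with the Schwarz--Pick lemma in place of convexity.

\begin{lemma}\label{sector}
Let $s=1$ and $0<\varepsilon<\pi/2$. Then $\lambda(\nu)$ has only finitely many zeros in the sector $|\arg\nu|<\pi-\varepsilon$.
\end{lemma}

\begin{proof}
Let $f_N$ be the $N$th partial product of $f$ in \eqref{psrep}. By \eqref{tau} and dominated convergence, $\lambda(\nu)$ is the locally uniform limit of the values at $t=1$ of $f_N(d/dt)\,t^\nu$. By Hurwitz's theorem it suffices to show that these values are non-zero for all $\nu$ in the sector with $|\nu|>R$, where $R$ is independent of $N$.

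Fix $\nu$ in the sector. Put $\gamma=\frac12\sin\varepsilon$, and let $V$ be the open disk with center $\nu$ and radius $\gamma|\nu|$. For $u\in V$ and $\kappa>0$ we have
$$|u|\geq\gamma|\nu|,\qquad|1+\kappa u|\geq\gamma\max(1,\kappa|\nu|).$$
Call a function $h$ \emph{$\rho$-good} if it is holomorphic and zero-free in $|t-1|<\rho$ and $u=h'/h$ maps this disk into $V$. The function $t^\nu$ is $\gamma/2$-good.

Let $h$ be $\rho$-good. By the Schwarz--Pick lemma,
$$|u'(t)|\leq\frac{2\operatorname{dist}(u(t),\partial V)}{\rho-|t-1|}.$$
The function $h+\kappa h'=(1+\kappa u)h$ is zero-free, and its logarithmic derivative is $u+\kappa u'/(1+\kappa u)$. The two estimates above show that this lies in $V$ as long as $\rho-|t-1|>(2/\gamma)\min(\kappa,1/|\nu|)$. Thus applying $1+\kappa\,d/dt$ reduces the radius of goodness by at most $(2/\gamma)\min(\kappa,1/|\nu|)$. In the same way, applying $d/dt$ reduces it by at most $2/(\gamma|\nu|)$. The total loss for $f_N(d/dt)$ is at most
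$$\frac2\gamma\left(\frac m{|\nu|}+\sum_l\min\Big(\kappa_l,\frac1{|\nu|}\Big)\right).$$
Since $\sum_l\kappa_l<\infty$, this tends to zero as $|\nu|\to\infty$. Once it is less than $\gamma/2$, the function $f_N(d/dt)\,t^\nu$ does not vanish at $t=1$.
\end{proof}

Let $\mu$ be a polynomial of degree $d\geq2$. Call an integer $k\geq1$ \emph{resonant} if the equations
\begin{equation}\label{res}
\mu(\nu+k)=\mu(\nu),\qquad\lambda(\nu+k)=\lambda(\nu)
\end{equation}
have a common solution $\nu\in\bC$. Let $N(k)$ be the number of resonant integers in $[1,k]$.

\begin{lemma}\label{sparse}
If $\{\lambda_n\}$ is not a polynomial in $n$, then $\liminf_{k\to\infty}N(k)/k=0$.
\end{lemma}

\begin{proof}
Let $k$ be complex, substitute $\nu=kz$ in the first equation of \eqref{res}, and divide by $k^d$. We get an equation of degree $d-1$ in $z$ whose coefficients are polynomials in $1/k$. At $1/k=0$ it becomes $(z+1)^d=z^d$, which has simple roots. So for $|k|>k_0$ the solutions are given by $d-1$ holomorphic functions
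$$\nu_\omega(k)=\frac k{\omega-1}+O(1),\qquad\omega^d=1,\quad\omega\neq1.$$
Note that $\nu_\omega(k)+k=\omega\nu_\omega(k)+O(1)$, and that both $\nu_\omega(k)$ and $\nu_\omega(k)+k$ take every sufficiently large value. Each resonant $k>k_0$ is a zero of one of the functions
$$\Psi_\omega(k)=s^k\tau(\nu_\omega(k)+k)-\tau(\nu_\omega(k)).$$

We claim that $\Psi_\omega\not\equiv0$. Suppose the contrary, and first let $s=1$. Then $\tau=\lambda$ is transcendental and of exponential type zero, so it has infinitely many zeros. By Lemma~\ref{sector}, their arguments tend to $\pi$ modulo $2\pi$. But $\Psi_\omega\equiv0$ implies that each large zero $\nu$ gives rise to a zero $\omega\nu+O(1)$, a contradiction.

Now let $s\neq1$. Choose $k$ so that $t=\nu_\omega(k)+k$ is real, with $t\log s\to+\infty$. Then $\Re k=(1-\Re\omega)t+O(1)$, so $\tau(t)=s^{-k}\tau(\nu_\omega(k))$ decays exponentially along a ray. This is impossible, since the indicator of a non-zero entire function of exponential type zero vanishes identically, see \cite[Chapter 5]{Bo}. The claim follows.

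The function $\Psi(z)=\Psi_\omega(z+k_0+1)$ is holomorphic and of exponential type in $\Re z\geq0$. On the imaginary axis the factor $s^k$ has constant modulus, so $\log^+|\Psi(it)|=o(|t|)$. Carleman's formula (see \cite[Section 1.2]{Bo}) bounds the sum over the real zeros $1<z<R$ of $\Psi$ as follows:
$$\sum_z\left(\frac1z-\frac z{R^2}\right)\leq\frac1{2\pi}\int_1^R\frac{\log^+|\Psi(it)\Psi(-it)|}{t^2}\,dt+O(1)=o(\log R).$$
The zeros with $z\leq R/2$ contribute at least $3/(4z)$ each. Summing over $\omega$, we find that the sum of $1/k$ over the resonant $k\leq R$ is $o(\log R)$. By partial summation, this rules out $N(k)\geq ck$ for all large $k$, for any $c>0$.
\end{proof}

\begin{proposition}\label{hermite}
Suppose that the $P_n$ are eigenfunctions of an operator $L$ of the form \eqref{Lform}, where $d\geq1$, all $A_i$ are real polynomials, and $A_d=y^d$. If $\{\lambda_n\}$ is not a polynomial in $n$, then $\PP$ is of Hermite type.
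\end{proposition}

\begin{proof}
Since $L$ does not raise degrees, each $A_i$ is divisible by $y^i$. Choose a real polynomial $q$ with $q(0)=0$ such that $A_{d-1}+d\,y^dq'$ is a constant multiple of $y^{d-1}$. Put
$$\widetilde L=e^{-q}L^*e^q=\sum_iA_i(y)\big(\partial_y+q'(y)\big)^i,\qquad\widetilde T=e^{-q}T^*e^q.$$
These operators act termwise on formal sums $\sum_{k\geq0}c_ky^{\nu+k}$. In $\widetilde L$, the coefficient of $\partial_y^i$ is a polynomial divisible by $y^i$, and for $i=d$ and $i=d-1$ it is a constant multiple of $y^i$. Hence
$$\widetilde Ly^\nu=\mu(\nu)y^\nu+\sum_{i=1}^Kl_i(\nu)y^{\nu+i},\qquad\widetilde Ty^\nu=\lambda(\nu)y^\nu+s^\nu\sum_{i\geq1}\widetilde\tau_i(\nu)y^{\nu+i}.$$
Here $\mu$ is a polynomial of degree $d$, the $l_i$ are polynomials of degree at most $d-2$, and the $\widetilde\tau_i$ are entire of exponential type zero. We take $K=0$ if all $l_i$ vanish, as happens when $d=1$. Otherwise we assume that $l_K\not\equiv0$.

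The coefficients of $s^{-\nu}(\widetilde L\widetilde T-\widetilde T\widetilde L)y^\nu$ are entire functions of $\nu$ of exponential type zero, and they vanish on $\bN$. By Carlson's theorem (see \cite[Section 9.2]{Bo}) they vanish identically. So $\widetilde L$ and $\widetilde T$ commute for all $\nu$.

For $\nu$ outside a countable set there is a unique series $\phi_\nu=\sum_kc_k(\nu)y^{\nu+k}$ with $c_0=1$ and $\widetilde L\phi_\nu=\mu(\nu)\phi_\nu$. Its coefficients are the rational functions determined by
\begin{equation}\label{rec1}
\big(\mu(\nu)-\mu(\nu+k)\big)c_k(\nu)=\sum_{i=1}^Kl_i(\nu+k-i)c_{k-i}(\nu),
\end{equation}
where $c_k=0$ for $k<0$. By uniqueness and commutativity, $\widetilde T\phi_\nu=\lambda(\nu)\phi_\nu$. That is,
\begin{equation}\label{rec2}
\big(\lambda(\nu)-\lambda(\nu+k)\big)c_k(\nu)=\sum_{i=1}^ks^{\nu+k-i}\,\widetilde\tau_i(\nu+k-i)c_{k-i}(\nu).
\end{equation}

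We show that $K=0$. Suppose that $K\geq1$, so that $d\geq2$. The polynomial $\mu(\nu)-\mu(\nu+k)$ has degree exactly $d-1$, which exceeds the degree of every $l_i$. So \eqref{rec1} gives, by induction on $k$,
\begin{equation}\label{decay}
c_k(\nu)=O(|\nu|^{-k/K})\qquad\text{as }\nu\to\infty.
\end{equation}
Let $\Delta_k$ be the product of $\mu(\nu)-\mu(\nu+j)$ over the resonant $j\leq k$. It has degree $(d-1)N(k)$. We claim that $\Delta_kc_k$ is a polynomial. Assume this for all smaller indices. If $k$ is resonant, the claim follows from \eqref{rec1}. If $k$ is not resonant, then at each $\nu$ at least one of the two factors multiplying $c_k$ in \eqref{rec1} and \eqref{rec2} is non-zero. So $\Delta_{k-1}c_k$ has no poles, and the claim holds again.

By \eqref{decay}, it follows that $c_k\equiv0$ whenever $(d-1)N(k)<k/K$. By Lemma~\ref{sparse} there is a $k$ with $(d-1)N(k)<(k-K)/K$. Then $c_j\equiv0$ for $k-K<j\leq k$, and hence for all $j>k-K$ by \eqref{rec1}. Let $j\geq0$ be the largest index with $c_j\not\equiv0$. Equation \eqref{rec1} for the index $j+K$ reads $0=l_K(\nu+j)c_j(\nu)$, a contradiction.

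Thus $K=0$ and $\phi_\nu=y^\nu$, and \eqref{rec2} shows that $\widetilde\tau_i\equiv0$ for all $i\geq1$. So the series $e^{q(y)}y^n/n!$ are eigenfunctions of both $L^*$ and $T^*$. They are dual to the polynomials $R_n=e^{-q(D)}x^n$. Therefore
$$L(R_n)=\mu(n)R_n,\qquad T(R_n)=\lambda_nR_n,\qquad n\in\bN.$$
For large $n$ we have $\mu(n)\neq\mu(k)$ for all $k<n$, and so $P_n=R_n$.

It remains to prove that $\deg q\leq2$. We apply Lemma~\ref{power} to the basis $\{R_n\}$. If $s\geq1$, then $R_n$ is real--rooted for all large $n$, and by differentiation for all $n$. The $R_n$ are the reversed Jensen polynomials of $e^{-q}$, so $e^{-q}\in\LP_1(\bR)$. If $s<1$, then $y^ne^{q}\in\LP_1(\bR)$ for large $n$, so $e^q\in\LP_1(\bR)$. In both cases $\deg q\leq2$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{diff}]
If $d=0$, then all eigenvalues of $L$ equal $A_0(0)$ and $L$ is scalar. So $d\geq1$. Let $\{\lambda_n\}$ be a non-negative $\PP$-multiplier sequence with $s>0$. Its operator $T$ commutes with $L$.

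Suppose that $\{\lambda_n\}$ is not a polynomial. By Proposition~\ref{leading}~(2), $A_d$ is a constant multiple of $y^d$, and we may rescale $L$ so that $A_d=y^d$. By hypothesis, all $A_i$ are then polynomials. Proposition~\ref{hermite} shows that $\PP$ is of Hermite type, a contradiction. This proves the first part.

Suppose that all $A_i$ are polynomials. We now know that $s=1$ and $M<\infty$. By Proposition~\ref{leading}~(1), the entire function $B_M$ is a polynomial. By Lemma~\ref{coeffs}~(1), $g=\sum_kQ_k(x)y^k$ is a polynomial, and by \eqref{gdef} we have $T=\sum_kQ_k(x)D^k$. The non-zero polynomial $g(x,-y)$ is stable by Lemma~\ref{symbol} and Hurwitz's theorem.

Conversely, if $T=\sum_{k=0}^NQ_k(x)D^k$ and $\sum_kQ_k(x)(-y)^k$ is stable, then $G_T$ is the product of this polynomial and $e^{-xy}$. So $G_T\in\LP_2(\bR)$, and Theorem~\ref{BB} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
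After squaring, $\PP$ has a non-negative unbounded multiplier sequence of polynomial growth. This sequence is a polynomial in $n$ of some degree $d\geq1$. Let $L$ be its operator. Apply \eqref{gdef} and Lemma~\ref{coeffs}~(1) to $L$. They show that $L$ has the form \eqref{Lform} with real entire coefficients, and that all $A_i$ are polynomials if $A_d$ is a multiple of $y^d$. So $L$ satisfies the hypotheses of Theorem~\ref{diff}.

Let $\{\lambda_n\}$ be any non-terminating $\PP$-multiplier sequence. Since $\PP$ is not of Hermite type, Theorem~\ref{mono} shows that $\lambda_n$ does not tend to zero. Hence $\limsup|\lambda_n|^{1/n}\geq1$, and by Theorem~\ref{diff} the sequence is polynomial up to sign.
\end{proof}

\section{Orthogonal bases}\label{orth}

For orthogonal bases the growth condition in Theorem~\ref{diff} holds automatically. As in \cite{BO}, a sequence is \emph{trivial} if it vanishes outside two consecutive indices. By Lemma~\ref{fundament}, a non-trivial multiplier sequence has at least three non-zero terms.

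\begin{corollary}\label{op}
Let $\PP$ be orthogonal with respect to a positive measure on $\bR$, and not an affine image of the Hermite basis. Suppose that the $P_n$ are eigenfunctions of a non-scalar differential operator, or of a non-scalar difference operator, with polynomial coefficients. Then every non-trivial $\PP$-multiplier sequence is polynomial up to sign.
\end{corollary}

\begin{proof}
Two consecutive orthogonal polynomials determine all earlier ones through the three-term recurrence. So $\PP$ is not of Hermite type. Let $\{\lambda_n\}$ be a non-trivial, non-negative $\PP$-multiplier sequence, and suppose that $\lambda_n\to0$. Then there is an $n$ with $\lambda_k<\lambda_n$ for all $k>n$. The zeros of $P_{n+1}$ and $P_{n+2}$ interlace strictly. But Lemmas~\ref{power}~(2) and \ref{common} give them a common zero, a contradiction. Hence $s\geq1$, and Theorem~\ref{diff} applies.
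\end{proof}

The monotonicity step in this proof is also contained in \cite{FTW}. Corollary~\ref{op} covers the Jacobi, Charlier, Meixner, Meixner--Pollaczek and continuous Hahn polynomials, as well as all positive definite solutions of the Bochner--Krall problem other than the Hermite polynomials; see \cite{CS} for that problem. For the Laguerre bases it gives a proof of polynomiality that uses no explicit formula for the symbol.

We close with the Legendre basis, whose eigenoperator is $\Lambda=(x^2-1)D^2+2xD$. Chasse, Forg\'acs and Piotrowski \cite{CFP} proved that a Legendre multiplier sequence which is a polynomial in $n$ has the form $\{h(n^2+n)\}$ with $h\in\bR[x]$. They left open whether other non-trivial ones exist. By parity, $\{(-1)^n\}$ is a Legendre multiplier sequence. Combining their theorem with Corollary~\ref{op} and the second part of Theorem~\ref{diff}, we obtain the following.

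\begin{corollary}
A non-trivial sequence is a Legendre multiplier sequence if and only if it has the form $\{h(n^2+n)\}$ or $\{(-1)^nh(n^2+n)\}$, where $h\in\bR[x]$ and the polynomial $e^{xy}\,h(\Lambda)(e^{-xy})$ is stable. \hfill$\Box$
\end{corollary}

\end{document}
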